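\documentclass[prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm,bm,braket}
\newcommand{\uw}{{\mu w}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Dicke-State Control of Rydberg Ensembles with a Fixed Number of Microwave Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the time needed to prepare an arbitrary symmetric state of $N$ Rydberg-blockaded atoms scales with $N$ and with the laser and microwave Rabi frequencies, $\Omega_r$ and $\Omega_\uw$. For any $N$, every such state can be produced exactly by at most 251 identical microwave $\pi/2$ pulses, interleaved with phase-modulated pulses of one Rydberg laser. Earlier protocols need a number of microwave operations proportional to $N$. The total time is $O(\sqrt N/\Omega_r+1/\Omega_\uw)$, and we prove a speed limit that matches it up to a constant factor. Any unitary map on the Dicke states takes $O(N)$ microwave pulses and time $O(N^{3/2}/\Omega_r+N/\Omega_\uw)$, where the exponent $3/2$ cannot be lowered.
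\end{abstract}
\maketitle

Permutation-symmetric states of many qubits include the cat states and squeezed states used in metrology, as well as the code words of several error-correcting codes. They are attractive targets because they can be made without addressing individual particles. Neutral atoms are well suited to this task: within a blockade radius an ensemble holds at most one Rydberg excitation, and so responds nonlinearly to uniform fields~\cite{lukin}. Keating {\em et al.}~\cite{keating} showed that one Rydberg laser and one microwave field make such an ensemble fully controllable. Their Lie-algebraic proof does not bound the control time. Numerically, they prepared states of small ensembles with $4N$ steps of the microwave phase, or $2N$ steps in a slower scheme, and identified this step count as a main obstacle.

Other protocols with global fields also take of order $N$ steps to reach a general state. Lukin {\em et al.}~\cite{lukin} alternate $2N$ pulses on two Rydberg transitions, as in the method of Law and Eberly~\cite{law}. Their pulse lengths add up to $O(\sqrt N/\Omega_r)$, but with a single Rydberg laser each alternation costs a microwave $\pi$ pulse, which adds a time of order $N/\Omega_\uw$. Robert and Bienaim\'e~\cite{robert} approximate states with order $N$ selective pulses, and unitaries with order $N^2$. Circuits of rotations and twisting or geometric phase gates have the same scalings~\cite{bond,chandra}. Even the half-filled Dicke state takes order $N^{1/4}$ rounds of Grover's algorithm~\cite{johnsson,nagib}, or order $\log N$ rounds with measurement and feedback~\cite{yu}, although short approximate sequences have been found numerically~\cite{bond}. Constant depth is known for circuits with ancillas, fan-out and individual addressing~\cite{gretta}.

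In this Letter we show that the number of microwave pulses need not grow with $N$ at all, even for exact preparation of an arbitrary target. The $O(N)$ parameters that specify the target are carried by the phase of the Rydberg laser, which is now routinely modulated in entangling gates~\cite{jandura,evered,cao}. We also prove that the resulting control time has the best possible scaling.

We use the Jaynes-Cummings description of Ref.~\cite{keating}. Each atom has qubit levels $\ket0$ and $\ket1$, with bosonic operators $a_0$ and $a_1$, and the laser couples $\ket1$ to a Rydberg level. Under a perfect blockade the Rydberg excitation is a two-level system with raising operator $\sigma_+$. With $\hbar=1$,
\begin{align}
H(t)={}&\frac{\Omega_r}{2}\left[f_r\,\sigma_+a_1+{\rm h.c.}\right]
+\frac{\Omega_\uw}{2}\left[f_\uw\,a_1^\dag a_0+{\rm h.c.}\right]\nonumber\\
&-\Delta_r\sigma_+\sigma_- -\Delta_\uw(a_1^\dag a_1+\sigma_+\sigma_-),
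\label{eq:H}
\end{align}
where the complex envelopes obey $|f_r(t)|,|f_\uw(t)|\le1$. The Dicke states $\ket{g,n}$, with $n$ atoms in $\ket1$ and the rest in $\ket0$, form a spin $j=N/2$ with $J_z=n-j$. The laser couples $\ket{g,n}$ to the singly excited state $\ket{e,n-1}$ with Rabi frequency $\sqrt n\,\Omega_r$. The initial state is $\ket{g,0}$.

Our main result is the following, with $M=\max(N,13)$. {\em Every state in the $(2N+1)$-dimensional symmetric space can be prepared exactly, up to a global phase, by at most $251$ identical microwave $\pi/2$ pulses, each followed by a resonant laser pulse of constant amplitude with $60M$ phase steps. The total time obeys}
\begin{equation}
T\le251\left(\frac{48\pi\sqrt M}{\Omega_r}+\frac{\pi}{2\Omega_\uw}\right).
\label{eq:upper}
\end{equation}
The microwave phase is never switched, and the Rydberg level is empty whenever the microwave is on. For comparable Rabi frequencies, Eq.~(\ref{eq:upper}) shortens the time from order $N$ to order $\sqrt N$. We describe the two ingredients here and prove them in the supplemental material.

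The first ingredient is parallel control of the Jaynes-Cummings doublets. Their Rabi frequencies differ by at least $\Omega_r/(2\sqrt N)$, so they can be resolved in a time of order $\sqrt N/\Omega_r$. A sequence of laser phases acts on each doublet as a quantum signal processing sequence~\cite{low}, a connection already used for Rydberg gates and for number-selective control of oscillators~\cite{zeytinoglu,fong,majumdar}. We combine it with an interpolation theorem from super-resolution theory~\cite{candes} to remove all approximation error. One pulse of length $48\pi\sqrt M/\Omega_r$ then applies an independently chosen SU(2) map to every doublet. In particular, it can give each Dicke state any phase, an operation known as a SNAP gate~\cite{heeres}.

The second ingredient, which is the main step, concerns any spin-$j$ system: 251 $\pi/2$ rotations interleaved with SNAP gates reach every state, with no ancilla. Numerical searches have suggested that a few SNAP gates often suffice in oscillators~\cite{fosel}. For qubit registers, a constant number of phase oracles is known to give approximate state synthesis with the help of ancillas~\cite{rosenthal}. An exact result for a spin requires a different argument.

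Our approach is to look for a state whose amplitudes {\em dominate} those of the target, being at least a fixed fraction of them in modulus on every level. A SNAP gate can move the excess into the opposite sector of the global spin flip, and a fixed number of rounds of amplitude amplification~\cite{brassard} then removes it. Finding a dominating state resembles a classical problem in harmonic analysis, that of finding a bounded function whose Fourier coefficients exceed a given square-summable sequence~\cite{dkk}. We adapt Nazarov's solution~\cite{nazarov}, with a $\pi/2$ rotation in place of the Fourier transform. The difficulty is that this rotation spreads the levels near the poles of the Bloch sphere over only about $\sqrt N$ levels. We prove a bound on the rotation matrix which shows that, for a suitable quantization axis, these levels cost only a constant factor.

No waveform can improve the scaling of Eq.~(\ref{eq:upper}). For arbitrary envelopes and time-dependent detunings, with both fields allowed on together, a Dicke superposition with mean spin $\braket{\bm J}$ requires
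\begin{equation}
T\ge\frac{\sqrt N}{\Omega_r}\Big(1-\frac{|\braket{\bm J}|}{j}\Big),\quad
T\ge\frac{1}{\Omega_\uw}\Big(1+\frac{\braket{J_z}}{j}\Big).
\label{eq:lower}
\end{equation}
The cat state $(\ket{g,0}+\ket{g,N})/\sqrt2$ has $\braket{\bm J}=0$ for $N\ge2$. The minimum time for the hardest target is therefore
\begin{equation}
T_{\rm opt}=\Theta\big(\sqrt N/\Omega_r+1/\Omega_\uw\big),
\end{equation}
with constants independent of all three parameters. Typical targets are just as hard, because $|\braket{\bm J}|^2$ averages to $j/2$ over random states. For comparison, Ref.~\cite{keating} estimated the speed limit by the twisting time $\pi/|\kappa|$, where $|\kappa|\approx\Omega_r^4/8|\Delta_r|^3$ for weak dressing. If the whole ladder is weakly dressed, then $|\Delta_r|\gtrsim\sqrt N\,\Omega_r$ and that time is at least of order $N^{3/2}/\Omega_r$.

State preparation extends to unitary maps through the spectral decomposition~\cite{merkel}. Up to a global phase, a unitary on the Dicke states is a product of $N$ factors $V_le^{i\lambda_l\ket{g,0}\bra{g,0}}V_l^\dag$, where $V_l$ prepares an eigenvector. It can therefore be implemented exactly with at most $502N$ microwave pulses, in time
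\begin{equation}
T=O\big(N^{3/2}/\Omega_r+N/\Omega_\uw\big).
\label{eq:unitary}
\end{equation}
This proves the linear pulse count that Champion {\em et al.}~\cite{champion} found numerically for spin rotations and SNAP gates. For this gate set the count is optimal up to a constant, since $k$ fixed pulses leave $(k+1)N$ free phases and a general unitary has $N(N+2)$ parameters. We also show that, under any controls in Eq.~(\ref{eq:H}), some unitaries take time $N^{3/2-o(1)}/\Omega_r$.

These results settle scalings, and the constants are far from practical. The prefactor of $\sqrt M/\Omega_r$ in Eq.~(\ref{eq:upper}) is about $4\times10^4$, so numerical optimization remains much faster at present atom numbers. We have assumed a perfect blockade, uniform fields and no decay, and the laser phase must change on the time scale $1/(\sqrt N\,\Omega_r)$. We prove that the phases exist, without bounding the classical time needed to find them. Finally, the lower bounds also cover the scheme of Ref.~\cite{keating}, in which only the microwave phase varies. Whether that restricted scheme can attain them remains open.

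\section{Supplemental Material --- Proof: One Laser Pulse Controls All Doublets}

With the microwave off and zero detunings, $\ket{g,0}$ is stationary. A laser step of length $\Delta t$ acts on the doublet $\{\ket{g,n},\ket{e,n-1}\}$ as
\begin{equation}
R_\phi(\theta_n)=e^{-i\theta_n(\sigma_x\cos\phi+\sigma_y\sin\phi)/2},
\end{equation}
where $\theta_n=\sqrt n\,\Omega_r\Delta t$ and the laser phase sets $\phi$. We use two published results. The first is due to Low, Yoder and Chuang, in the form of Theorem 1 of Ref.~\cite{low}.

\begin{theorem}\label{thm:qsp}
Let $q(\theta)=\sum_{|k|\le K}q_ke^{ik\theta}$ have real coefficients, with $q(0)=1$ and $|q|\le1$. There are $2K$ phases such that, for all $\theta$,
\[
R_{\phi_{2K}}(\theta)\cdots R_{\phi_1}(\theta)={\rm Re}\,q+i\sigma_x{\rm Im}\,q+i\sigma_yq_y+i\sigma_zq_z
\]
for some real functions $q_y$ and $q_z$.
\end{theorem}

The second is the interpolation result of Cand\`es and Fernandez-Granda, which is the dual form of Theorem 1.2 of Ref.~\cite{candes}.

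\begin{theorem}\label{thm:cfg}
Let $K\ge128$, and take points on the circle whose angular separations are at least $4\pi/K$. Any values of modulus one at these points are attained by a trigonometric polynomial $q$ of degree at most $K$ with $|q|\le1$ everywhere.
\end{theorem}

Choose $K=10M$ and $\Delta t=4\pi/(5\sqrt M\,\Omega_r)$. Then $\theta_N\le4\pi/5$ and $\theta_n-\theta_{n-1}\ge2\pi/5M=4\pi/K$, so Theorem~\ref{thm:cfg} applies to $0,\pm\theta_1,\dots,\pm\theta_N$. Given any angles $\alpha_n$, it supplies $q$ with $q(0)=1$ and $q(\pm\theta_n)=e^{\pm i\alpha_n}$. Replacing $q(\theta)$ by $[q(\theta)+q(-\theta)^*]/2$ preserves these values and the bound, and makes the coefficients real.

Now apply Theorem~\ref{thm:qsp}. Since $|q(\theta_n)|=1$, unitarity forces $q_y=q_z=0$ at $\theta_n$. Thus $20M$ steps, lasting $16\pi\sqrt M/\Omega_r$ in total, apply $e^{i\alpha_n\sigma_x}$ to doublet $n$. Adding $\pi/2$ to every phase gives $e^{i\alpha_n\sigma_y}$ instead. By the Euler decomposition, three such sequences give an arbitrary SU(2) map on each doublet. Diagonal maps give every SNAP gate, up to a global phase. $\square$

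\section{Supplemental Material --- Proof: 251 Pulses Reach Every State}

Write $\ket m=\ket{g,j+m}$ for $-j\le m\le j$, and set
\begin{equation}
d=N+1,\quad s=j+\tfrac12,\quad r_m=\sqrt{j(j+1)-m^2}.
\end{equation}
Note that $\sqrt j\le r_m\le s$. The matrix elements of $J_x$ are $\bra mJ_x\ket{m-1}=b_m/2$, with $b_m^2=j(j+1)-m(m-1)$.

Let $X$, $Z$ and $W$ apply a bit flip, a phase flip and a Hadamard gate to every atom. They are real symmetric involutions, with $X\ket m=\ket{-m}$, $Z\ket m=(-1)^{j+m}\ket m$, and
\begin{equation}
WX=ZW,\quad WJ_xW=-J_z,\quad ZJ_xZ=-J_x.
\end{equation}
The product $WZ$ is a $\pi/2$ rotation about $y$, and $Z$ is a SNAP gate. We therefore define the {\em cost} of a product of SNAP gates and $W$'s as the number of $W$'s. An operation and its inverse have the same cost. Any unitary function of $J_x$ or of $J_y$ costs at most 2, and by the Euler decomposition so does any rotation. Global phases are ignored.

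\begin{theorem}\label{thm:main}
For every $N$, every state of the spin $j$ is reached from $\ket{-j}$ at cost at most $251$.
\end{theorem}

With the preceding section this gives Eq.~(\ref{eq:upper}), since the first SNAP gate acts trivially on $\ket{-j}$. For a target with Rydberg components, prepare the Dicke superposition with the same doublet populations and absorb the remaining SU(2) maps into the last laser pulse.

We begin with a bound on the entries of $W$.

\begin{lemma}\label{lem:row}
Let $u=W\ket m$ and $r=r_m$. Then $u_k^2=u_{-k}^2$, $\sum_kk^2u_k^2=r^2/2$, and for every $k$,
\begin{equation}
u_k^2\,(1-k^2/r^2)\le1/(\sqrt2\,r).
\label{eq:row}
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from $Xu=\pm u$ and $\bra mJ_x^2\ket m=r^2/2$. The equation $J_xu=-mu$ says that
\[
x_k\equiv b_{k+1}u_{k+1}+mu_k=-(b_ku_{k-1}+mu_k).
\]
Define $E_k=b_{k+1}^2(u_k^2+u_{k+1}^2)+2mb_{k+1}u_ku_{k+1}$. Completing the square gives
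\begin{align*}
E_k&=x_k^2+(b_{k+1}^2-m^2)u_k^2,\\
E_{k-1}&=x_k^2+(b_k^2-m^2)u_k^2.
\end{align*}
Hence $E_{k-1}-E_k=2ku_k^2$. Since $E_j=0$, every $E_k$ is at most $\sum_{l>0}2lu_l^2=\sum_l|l|u_l^2\le r/\sqrt2$. Averaging the two displayed lines now gives $(r^2-k^2)u_k^2\le r/\sqrt2$.
\end{proof}

Next we introduce a widely spread reference state. For $m>0$ let $\ket{m_\pm}=(\ket m\pm\ket{-m})/\sqrt2$ and $v^m=W\ket{m_+}$. The $v^m$ are real, orthonormal and supported on $\cE=\{k:j+k\text{ even}\}$, where $v^m_k=\sqrt2\,W_{k,\pm m}$.

For even $N$, let $c=0$ and $R=W$. For odd $N$, let $c=1/2$ and $R=W(1\pm XZ)/\sqrt2$, with the sign chosen so that $R\ket c=v^{1/2}$. This $R$ is unitary because $(XZ)^2=-1$. Both $WZ$ and $ZX$ are rotations about $y$, so $RZ$ is a function of $J_y$. Thus $R$ costs 1 for even $N$ and at most 2 for odd $N$.

The reference state is $\zeta=R\ket c$. With $h=\lfloor N/2\rfloor$, it is proportional to $(a_0^{\dag2}-a_1^{\dag2})^h(a_0^\dag)^{N-2h}$ acting on the vacuum. It is supported on $\cE$, and expanding the binomial gives, for $k=2i-j$,
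\begin{equation}
\zeta_k^2=z_iz_{h-i}\,\tau_k\ge\frac{2\tau_k}{\pi(h+1)}.
\label{eq:ref}
\end{equation}
Here $z_i=4^{-i}\binom{2i}{i}\ge[\pi(i+\frac12)]^{-1/2}$, while $\tau_k=1$ for even $N$ and $\tau_k=(j-k)/s$ for odd $N$. For even $N$ this is the arcsine law of twin Fock states at a beam splitter~\cite{campos}.

The next lemma says that a fixed share of each $v^m$ lies where $\zeta$ is not too small. Set
\begin{equation}
\rho_m=\frac{2.4\,d}{r_m},\qquad
w=\begin{cases}1/2,&N\text{ even},\\0.39,&N\text{ odd}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:weights}
For $N\ge13$ and each $m>0$ there is a probability distribution $\mu$ on $\cE$ with
\begin{equation}
w\mu_k\le(v^m_k)^2,\qquad\sum_{k\in\cE}\mu_k^2/\zeta_k^2\le\rho_m.
\label{eq:weights}
\end{equation}
\end{lemma}

\begin{proof}
First let $m\ge2$, with $u$ and $r$ as in Lemma~\ref{lem:row}. Put $P(k)=(1-k^2/r^2)\tau_k$ and $\mu_k=2u_k^2\max\{P(k),0\}/Q$ on $\cE$, where $Q$ normalizes $\mu$. Then
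\[
Q\ge\bra u(1+Z)P(J_z)\ket u.
\]
The vectors $u$ and $Zu$ have $J_x$ eigenvalues differing by $2m\ge4$, whereas $P(J_z)$ changes this eigenvalue by at most 3. The term containing $Z$ therefore vanishes. Lemma~\ref{lem:row} then gives $Q\ge1/2$ for even $N$, and $Q\ge j/2s\ge13/28$ for odd $N$.

For even $N$ we have $P\le1$. For odd $N$ we have $P\le\max_{0\le x\le1}(1-x^2)(1+x)=32/27$, and $\frac{27}{32}\cdot\frac{13}{28}>0.39$. This proves the first inequality. Equations (\ref{eq:row}) and (\ref{eq:ref}) give
\[
\frac{\mu_k}{\zeta_k^2}\le\frac{\pi(h+1)}{\sqrt2\,Qr}\le\frac{\pi}{\sqrt2}\cdot\frac{14}{13}\cdot\frac dr<\rho_m,
\]
where we used $h+1=d/2$ for odd $N$ and $h+1\le8d/15$ for even $N$. This proves the second.

For $m<2$ take $\mu_k=(v_k^m)^2$. Since $\rho_m\ge4.8$, it suffices to bound the sum in Eq.~(\ref{eq:weights}) by 3. For $m=1/2$ the sum is 1. For $m=1$, the identity $J_x\ket0=\sqrt{j(j+1)/2}\,\ket{1_+}$ gives $\mu_k=2k^2\zeta_k^2/[j(j+1)]\le2\zeta_k^2$. For $m=3/2$, let $Y=2J_x-s$. Then
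\begin{align*}
Y\ket{\tfrac12{}_+}&=\sqrt{s^2-1}\,\ket{\tfrac32{}_+},\\
Y\ket{\tfrac32{}_+}&=\sqrt{s^2-1}\,\ket{\tfrac12{}_+}-s\ket{\tfrac32{}_+}+\sqrt{s^2-4}\,\ket{\tfrac52{}_+}.
\end{align*}
Because $WYW$ is diagonal, the sum equals $\|Y^2\ket{\frac12{}_+}\|^2/(s^2-1)^2=(3s^2-5)/(s^2-1)\le3$.
\end{proof}

We can now build the dominating state. The maximization over signs below is Nazarov's argument~\cite{nazarov}, which builds on Bang's solution of the plank problem. We use a different convex function, so that only an average of $\rho_m^{3/2}$ enters the bound.

\begin{lemma}\label{lem:dom}
Let $N\ge13$. For $m>0$, let $\xi_m\ge0$ with $\sum_m\xi_m^2=1$, and put $L=(\sum_m\xi_m^2\rho_m^{3/2})^{1/3}$. There is a SNAP gate $D$ such that, for all $m>0$,
\begin{equation}
|\bra{m_+}WD\ket\zeta|\ge\frac{w}{3\sqrt3\,L}\,\xi_m.
\label{eq:dom}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be an even function with $\Phi''(x)=(1+2|x|/L)^{-3/2}$, so that $|\Phi'|\le L$. Put $g_m=\Phi''(\sqrt{\rho_m})$. By Minkowski's inequality,
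\[
A^2\equiv\sum_m\xi_m^2/g_m^2=\sum_m\xi_m^2(1+2\sqrt{\rho_m}/L)^3\le27.
\]
Let $t_m=\xi_m/(Ag_m)$. Among the unit vectors $f=\sum_m\epsilon_mt_mv^m$ with $\epsilon_m=\pm1$, choose one that maximizes
\[
I(f)=\sum_{k\in\cE}\zeta_k^2\,\Phi(f_k/|\zeta_k|).
\]
Set $F_k=|\zeta_k|\Phi'(f_k/|\zeta_k|)/L$. Then $|F_k|\le|\zeta_k|$ and $\nabla I=LF$.

Reversing one sign $\epsilon_m$ cannot increase $I$. By Taylor's theorem,
\[
0\ge-2\epsilon_mt_mL\braket{v^m|F}+2t_m^2\sum_k(v_k^m)^2\,\Phi''(y_k/|\zeta_k|),
\]
where $y$ lies on the segment between two unit vectors, so $\|y\|\le1$. Take $\mu$ from Lemma~\ref{lem:weights}. The Cauchy-Schwarz inequality gives $\sum_k\mu_k|y_k/\zeta_k|\le\sqrt{\rho_m}$. As $\Phi''$ is convex and decreasing on $[0,\infty)$, Jensen's inequality shows that the last displayed sum is at least $wg_m$. Hence
\[
|\braket{v^m|F}|\ge t_mwg_m/L=w\xi_m/(AL),
\]
which also holds trivially if $t_m=0$.

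Finally, choose $D$ so that $(D\zeta)_k=F_k+i(\zeta_k^2-F_k^2)^{1/2}$. Since $v^m$ is real, the real part of $\bra{v^m}D\ket\zeta$ is $\braket{v^m|F}$.
\end{proof}

The constant $L$ is large for targets concentrated near the poles. A few preliminary pulses remove this problem.

\begin{lemma}\label{lem:pre}
Any state can be mapped at cost at most 4 to a state $\xi=\sum_{m>0}\xi_m\ket{m_-}$ with $\xi_m\ge0$. For odd $N\ge13$ one can also ensure $L<3.05$ at this cost. For even $N\ge14$ one can ensure $L<5.53$ at cost at most 6.
\end{lemma}

\begin{proof}
Let $C=\sum_m\rho_m^{3/2}\ket m\bra m$, so that $L^3=\bra\xi C\ket\xi$. We use three operations, each of cost at most 2. The first is needed only to bound $L$, and the second only for even $N$.

(i) {\em Choose the axis.} By Schur's lemma, $\braket C$ averages to ${\rm Tr}\,C/d$ over all rotations of the state, so some rotation gives at most this value. By Jensen's inequality, the integral of $(s^2-x^2)^{-3/4}$ over $|x-m|\le\frac12$ is at least $(r_m^2+\frac16)^{-3/4}$. Therefore
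\[
\frac{{\rm Tr}\,C}{d}\le2.4^{3/2}\sqrt2\Big(1+\frac1{6j}\Big)^{3/4}\!\int_{-1}^1\!\frac{dx}{(1-x^2)^{3/4}}.
\]
The integral is the beta function at $(\frac12,\frac14)$, which is less than $5.245$. For $N\ge13$ the right side is below $28.2<3.05^3$.

(ii) {\em Empty the level $m=0$.} The matrix $e^{-i\beta J_y}$ is real, and its $00$ entry is the Legendre polynomial $P_j(\cos\beta)$. This vanishes at some $0<\beta_0<\pi/s$ (Ref.~\cite{szego}, Theorem 6.21.2). Use a SNAP gate to make the amplitudes $\psi_m$ real, with $\psi_0\ge0$ and $\bra0e^{-i\beta_0J_y}\ket m\psi_m\le0$ for $m\ne0$. Then $\bra0e^{-i\beta J_y}\ket\psi$ is nonnegative at $\beta=0$ and nonpositive at $\beta_0$. Rotate to an angle in between at which it vanishes.

During this rotation,
\[
\Big|\frac{d\braket C}{d\beta}\Big|=\Big|\sum_mb_m(C_m-C_{m-1})\psi_m\psi_{m-1}\Big|\le\Gamma\braket C,
\]
where $\Gamma=\max_mb_m|C_m-C_{m-1}|/\sqrt{C_mC_{m-1}}$. Use $|x^{3/4}-x^{-3/4}|\le\frac34|x-x^{-1}|$ with $x=r_m/r_{m-1}$, and $b_m\le\max(r_m,r_{m-1})$ for integer $m$. This gives
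\[
\Gamma\le\max_m\frac{3b_m|2m-1|}{4r_mr_{m-1}}\le\frac{3s}{2\sqrt j}.
\]
Thus $\braket C^{1/3}$ grows by at most $e^{\pi/(2\sqrt j)}$, which is below $1.811$ for $N\ge14$.

(iii) {\em Combine the levels $\pm m$.} The operator $e^{i\pi X/4}=We^{i\pi Z/4}W$ acts within each pair $\pm m$. It takes $(e^{i\theta}\ket m+e^{-i\theta}\ket{-m})/\sqrt2$ to a state with populations $(1\pm\sin2\theta)/2$. With a SNAP gate on each side, it therefore maps $\ket{m_-}$ to any chosen unit vector of its pair, for all pairs at once. The inverse map brings the state to the required form, and leaves $\braket C$ unchanged because $C_m=C_{-m}$.
\end{proof}

We must also reach the central Dicke state $\ket c$. For this we use Long's exact form of amplitude amplification~\cite{long}.

\begin{theorem}\label{thm:long}
Let $\ell$ be odd and $|\bra bU\ket a|\ge\sin(\pi/2\ell)$. Then $\ket a$ is mapped exactly to $\ket b$, up to a phase, by $\ell$ alternating uses of $U$ and $U^\dag$, separated by phase gates on $\ket b$ and on $\ket a$.
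\end{theorem}

\begin{lemma}\label{lem:central}
For $N\ge13$, the state $\ket c$ is reached from $\ket{-j}$ at cost at most 39 for even $N$ and 52 for odd $N$.
\end{lemma}

\begin{proof}
Let $S$ be a SNAP gate with independent uniform phases, and let $y=WSW\ket{-j}$. Write $p_m=W_{m,-j}^2$ for the binomial populations of $W\ket{-j}$. We have $\mathbb E|y_k|^2=\sum_mp_mW_{km}^2$ and $\mathbb E|y_k|^4\le2(\mathbb E|y_k|^2)^2$. H\"older's inequality and concavity of the square root give
\[
\mathbb E|y_k|\ge\big(\tfrac12\mathbb E|y_k|^2\big)^{1/2}\ge\tfrac1{\sqrt2}\sum_mp_m|W_{km}|.
\]
For $\mu$ as in Lemma~\ref{lem:weights}, H\"older's inequality also gives $1=\sum_k\mu_k\le(\sum_k|\zeta_k|\sqrt{\mu_k})^{2/3}\rho_m^{1/3}$. Hence $\sum_k|\zeta_kW_{km}|\ge\sqrt{w/2\rho_m}$ for $m\ne0$. The same bound holds for $m=0$, where the sum is 1. Using $\sqrt{r_m}\ge r_m^2/s^{3/2}$ and $\sum_mp_mr_m^2=js$, we obtain
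\[
\mathbb E\sum_k|\zeta_ky_k|\ge\frac{j}{2s}\sqrt{\frac w{4.8}}>0.13>\sin\frac\pi{26}.
\]
Fix an $S$ that attains at least the mean, and a SNAP gate $S'$ that aligns the phases of $y$ with those of $\zeta$. Theorem~\ref{thm:long} applies with $\ell=13$ to $R^\dag S'WSW$, which costs at most 3 or 4. Its phase gates are SNAP gates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prepare the state $\xi$ of Lemma~\ref{lem:pre} and then undo the operations of that lemma. Let $N\ge13$, and take $\ell=65$ for odd $N$ and $\ell=91$ for even $N$. The bounds on $L$ give
\[
\frac{w}{3\sqrt3\,L}>\begin{cases}0.0246>\pi/130,&N\text{ odd},\\0.0173>\pi/182,&N\text{ even}.\end{cases}
\]
Put $\alpha=\sin(\pi/2\ell)$. By Lemma~\ref{lem:dom}, the state $\chi=WDR\ket c$ has components $\chi_m=\braket{m_+|\chi}$ with $|\chi_m|\ge\alpha\xi_m$. Also $X\chi=\chi$, because $D\zeta$ is supported on $\cE$.

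Apply a SNAP gate $B$ with phases $\gamma_m$. The component of $B\chi$ along $\ket{m_-}$ is $\frac12(e^{i\gamma_m}-e^{i\gamma_{-m}})\chi_m$. The prefactor can be any number in the closed unit disk, so we can make this component exactly $\alpha\xi_m$ for every $m>0$. With $U=BWDR$,
\begin{equation}
U\ket c=\alpha\,\xi+\sqrt{1-\alpha^2}\,\xi',
\end{equation}
where $X\xi=-\xi$ and $X\xi'=\xi'$. The operator $U(2\ket c\bra c-1)U^\dag X$ is a product of two reflections in the plane of $\xi$ and $\xi'$, and rotates it by $\pi/\ell$. Applying it $(\ell-1)/2$ times to $U\ket c$ gives exactly $\xi$~\cite{brassard}.

This sequence uses $U$ or $U^\dag$ a total of $\ell$ times. The factors $X$ add no cost, because each occurs in the combination $WB^\dag XB=ZW(XB^\dag X)B$, and $XB^\dag X$ is diagonal. Adding the costs of Lemma~\ref{lem:central}, the amplification and Lemma~\ref{lem:pre} gives
\begin{align*}
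52+65\times3+4&=251\quad(N\text{ odd}),\\
39+91\times2+6&=227\quad(N\text{ even}).
\end{align*}

For $N\le12$, the state $\chi=W\ket{-j}$ already satisfies $X\chi=\chi$ and $|\chi_m|\ge\sqrt2/64>\pi/146$. The same amplification, with $U=BW$, with $\ket{-j}$ in place of $\ket c$ and with $\ell=73$, gives a total cost of at most 77.
\end{proof}

\section{Supplemental Material --- Proof: Speed Limits}

Move to the interaction picture with respect to all terms of Eq.~(\ref{eq:H}) except the laser coupling. These terms mix $a_0$ and $a_1$ linearly and change the phase of $\sigma_+$, so
\begin{equation}
H_I(t)=\frac{\Omega_r}2\left[\sigma_+(f_0a_0+f_1a_1)+{\rm h.c.}\right],
\label{eq:HI}
\end{equation}
with $|f_0(t)|^2+|f_1(t)|^2\le1$. On the Dicke states the change of picture is a rotation, up to a phase.

The commutator of $H_I$ with $a_0^\dag a_0$ has norm at most $\Omega_r\sqrt N/2$. In this picture $\braket{a_0^\dag a_0}$ starts at $N$ and ends at no more than $j+|\braket{\bm J}|$. This proves the first bound in Eq.~(\ref{eq:lower}). In the original picture only the microwave coupling fails to commute with $a_0^\dag a_0$, and the commutator has norm at most $\Omega_\uw N/2$. There $\braket{a_0^\dag a_0}$ must fall by $j+\braket{J_z}$, which proves the second bound.

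For unitaries we use a counting argument in the spirit of Ref.~\cite{poulin}. Suppose that every unitary on the Dicke states can be implemented, up to a phase, within time $T$. Equation (\ref{eq:HI}) has the form $\sum_{i=1}^4h_i(t)K_i$, with fixed operators $\|K_i\|\le1$ and real coefficients obeying $\sum_i|h_i|\le\Omega_r\sqrt N$. Let $\Lambda=\max(2,\Omega_r\sqrt N\,T)$, and fix an integer $p\ge1$ and a small constant $\epsilon>0$. Divide $[0,T]$ into
\[
\nu=\big\lceil(3/\epsilon)^{1/p}\Lambda^{1+1/p}\big\rceil
\]
equal intervals, and put $\delta=\Lambda/\nu\le1$.

On each interval, truncating the Dyson series at order $p$ makes an error of at most $\delta^{p+1}$. The truncated series is determined by fewer than $4^{p+1}$ iterated integrals of the $h_i$, each in $[-1,1]$. Sort each integral into bins of width $(\delta/4)^{p+1}$. If two waveforms fall in the same bins on all intervals, their propagators differ by at most $3\nu\delta^{p+1}\le\epsilon$. The number of bin assignments is $\exp[O(\Lambda^{1+1/p}\log\Lambda)]$, with constants depending only on $p$ and $\epsilon$. Specifying the change of picture and the global phase to accuracy $\epsilon$ multiplies this number by $O(N^3)$.

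We have thus covered U($d$) by that many sets of diameter at most $3\epsilon$ in operator norm. Any such cover has at least $(c_0/\epsilon)^{d^2}$ members, for an absolute constant $c_0>0$~\cite{szarek}. Taking $\epsilon<c_0/2$ shows that $\Lambda^{1+1/p}\log\Lambda$ is at least a constant times $N^2$ for large $N$. Since $p$ is arbitrary, for every $\eta>0$ and all sufficiently large $N$,
\begin{equation}
T\ge N^{3/2-\eta}/\Omega_r.
\end{equation}
The exponent $3/2$ in Eq.~(\ref{eq:unitary}) is therefore optimal. $\square$

\end{document}
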